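\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\newenvironment{blist}{\begin{list}{\labelitemi}{\leftmargin=1.3em\labelwidth=1em}}{\end{list}}

\newcommand{\Set}{\ensuremath{\mathbf{Set}}}
\newcommand{\bS}{\ensuremath{\mathbf{S}}}
\newcommand{\V}{\ensuremath{\mathbb{V}}}
\newcommand{\ddo}{\ensuremath{\Delta_0}}
\newcommand{\nno}{\textsc{nno}}
\newcommand{\ph}{\varphi}
\newcommand{\ff}{\Vdash}
\newcommand{\imp}{\Rightarrow}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\iin}{\mathrel{\epsilon}}
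\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\ms}[1]{\langle #1\rangle}
\newcommand{\qq}[1]{$\ulcorner$\textsf{#1}$\urcorner$}
\DeclareMathOperator{\ch}{ch}

\title{Material set theories from a single collapse lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Shulman showed that the well-founded extensional graphs in a
  $\Pi$-pretopos with a natural numbers object, interpreted in its stack
  semantics, form a model of membership-based set theory.  The model
  always satisfies collection, and it satisfies IZF when the category is
  an autological topos.  We give a short proof of this theorem, for the
  same model and under the same hypotheses.  One quotient construction
  exhibits the model as a directed union of transitive sets, and each
  axiom is then checked inside one of them.  The equivalence of autology
  with separation follows directly from the forcing clauses.
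\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

It has been known since the work of Cole~\cite{cole},
Mitchell~\cite{mitchell} and Osius~\cite{osius} that membership can be
recovered from functions.  One pictures a set as a well-founded graph,
and the pictures in a suitable well-pointed topos form a model of a weak
set theory.  Shulman~\cite{shulman10} extended this in two directions.
First, he carried out the construction intuitionistically and without
power objects, in any constructively well-pointed $\Pi$-pretopos with a
natural numbers object (\nno).  He showed, axiom by axiom, how the
resulting \emph{material} (membership-based) set theory reflects the
\emph{structural} (function-based) one.  A revised account of this part
appeared in~\cite{shulman19}.  Second, he removed well-pointedness by
means of the \emph{stack semantics}, an extension of the internal logic
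which can quantify over objects.  Together these results say that
\emph{every $\Pi$-pretopos with an \nno\ interprets a material set theory
with collection, and every autological topos with an \nno\ interprets
IZF}.  We reprove the two halves as Theorems~\ref{thm:model}
and~\ref{thm:stack}, and combine them in Theorem~\ref{thm:main}.

The difficulty in the first half is that the graphs must be extensional,
and the natural ways of combining them destroy this property.  In a topos
one can divide out by the greatest bisimulation, but that relation is not
available in a general $\Pi$-pretopos.  The solution
in~\cite[\S6]{shulman10} is to develop the theory of bisimulations, prove
that well-founded graphs are acyclic and that their roots are decidable,
and then collapse a graph level by level, by an induction in the
metatheory.  Separate graphs are then built by hand for pairs, unions,
products, function sets, power sets, and so on.

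We replace all of this by Lemma~\ref{lem:collapse}, which takes one
quotient and uses none of these preliminaries.  Call a well-founded
extensional graph, with no root, a \emph{chart}.  The lemma says that a
graph can be collapsed to a chart as soon as the children of each node
lie in an initial segment which is a chart.  Applied to a disjoint union,
it merges any family of charts.  Applied to a chart with new nodes on
top, it turns any family of subsets into nodes.  After these two
applications we never glue graphs again: to verify an axiom, we put its
parameters in one chart and write down a subset, or a family of subsets.

In the second half, the proof in~\cite[\S7]{shulman10} that autology is
equivalent to the validity of separation uses descent for objects, a
comparison of forcing with truth, and an interpretation of the stack
semantics inside itself.  We need none of these.  Both implications come
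from evaluating a formula at a generic element.

Many of the ingredients have a history.  Charts are the transitive
objects of Osius~\cite{osius}, studied intuitionistically by
Taylor~\cite{taylor}.  Treating the universe as their directed union is
the point of view of Osius and Hayashi~\cite{hayashi}, who had power
objects at their disposal; see also~\cite{abss}
and~\cite[\S9]{shulman10}.  Identifying nodes with isomorphic initial
segments is one step of Shulman's induction, and it is also how suprema
of ordinals are formed in~\cite[\S10.3]{hott}.  The variant we use, in
which the node is omitted and its children are marked, is that of de
Jong, Kraus, Nordvall Forsberg and Xu~\cite{mewo}, who construct
successors and suprema of marked orders in univalent type theory.  Their
work is the closest to our collapse lemma.  Verifying axioms by
exhibiting families goes back to Aczel~\cite{aczel}.  Our basic lemmas on
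forcing are the usual Kripke--Joyal arguments~\cite[VI.6]{mm}, adapted as
in~\cite{shulman10}.  What we add is the local hypothesis of the collapse
lemma, the observation that this one lemma carries the whole predicative
construction, and the direct treatment of separation.

The paper is organized as follows.  We fix the axioms in
\S\ref{sec:theories}, construct the material model in \S\ref{sec:model},
and treat the stack semantics in \S\ref{sec:stack}.  These are put
together in \S\ref{sec:main}, where we also recover the equiconsistency
with ZF.  We do not revisit the comparisons with the Fourman--Hayashi
models and with algebraic set theory in~\cite[\S\S9--10]{shulman10}; since
the model is unchanged, so are they.

No result of~\cite{shulman10,shulman19} is assumed.  We use the
elementary theory of pretoposes as in~\cite[Part~A]{elephant}, notably
that their structure passes to slices and is preserved by pullback
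functors.  All reasoning is intuitionistic, and formulas in schemata may
have parameters.  Text in corner quotes stands for the corresponding
first-order formula.

\section{Material and structural axioms}
\label{sec:theories}

The language of material set theory has the relations $=$ and $\in$, and
a formula is \ddo\ if all its quantifiers are bounded.  Extensionality,
empty set, pairing, union, power set, exponentiation, replacement, and
\ddo- and full separation have their usual meanings.  Ordered pairs are
Kuratowski's, and a relation from $a$ to $b$ is \textbf{entire} if it
relates each element of $a$ to something.  The other axioms are these.
\begin{blist}
\item \emph{Fullness:} \qq{there is a set of entire relations from $a$ to
    $b$ such that every entire relation from $a$ to $b$ includes one of
    them}.
\item \emph{Collection:} \qq{if $\forall x\in a\,\exists y\,\ph$, then
    some $b$ satisfies both $\forall x\in a\,\exists y\in b\,\ph$ and
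    $\forall y\in b\,\exists x\in a\,\ph$}.
\item \emph{Infinity:} \qq{there is a least set $\omega$ containing
    $\emptyset$ and closed under $x\mapsto x\cup\{x\}$}.
  \emph{Induction} is induction over $\omega$ for all formulas.
\item \emph{Set-induction} is $\in$-induction for all formulas, and
  \emph{foundation} is its restriction to \ddo-formulas.
\item \emph{Transitive closures:} \qq{each set has a least transitive
    superset}.
\item \emph{Mostowski's principle:} \qq{each set with a well-founded
    extensional relation is isomorphic to a transitive set with $\in$}
  (see Definitions~\ref{def:graphs}).
\item \emph{Choice:} \qq{each set of inhabited sets has a choice
    function}.
\item \emph{\ddo-} and \emph{full classical logic} are excluded middle
  for \ddo- and for all formulas.
\end{blist}
IZF consists of extensionality, empty set, pairing, union, power set,
infinity, full separation, collection and set-induction.

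The language of categories has variables for objects, variables for
arrows between given objects, identities, composition, and a constant $1$
for the terminal object.  Its only atomic formulas are equations between
parallel arrows, so by induction truth is invariant under isomorphism of
parameters.  A \textbf{Heyting pretopos} is a pretopos in which pullback
of subobjects along each $f$ has a right adjoint $\forall_f$ (the dual
image).  A \textbf{$\Pi$-pretopos} is a locally cartesian closed
pretopos.  We call regular epimorphisms \textbf{covers}.  An
\textbf{element} $x\in X$ is an arrow $1\to X$, and it lies in a
subobject if it factors through it.  A formula is \ddo\ if all its
variables are elements and its atomic formulas equate elements.

\begin{defn}
  A Heyting pretopos is \textbf{constructively well-pointed} if:
  \begin{enumerate}
  \item a subobject of $X$ containing every element of $X$ is all of $X$;
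  \item if $X\to1$ is a cover, then $X$ has an element;
  \item if $1=A\cup B$, then $A=1$ or $B=1$; and
  \item the initial object has no element.
  \end{enumerate}
\end{defn}

We denote such a category by \Set, and speak of sets, subsets and
functions.  An object $X$ of $\Set/I$ is a \textbf{family}, with fibers
$X_i=i^*X$ for $i\in I$.

\begin{lem}\label{lem:elements}
  In \Set, inclusion of subsets and equality of functions can be tested
  on elements.  A function is monic, a cover, or invertible just when it
  is injective, surjective, or bijective on elements.  For each
  \ddo-formula $\ph(x_1,\dots,x_n)$, there is a subset of
  $X_1\times\dots\times X_n$ whose elements are the tuples satisfying
  $\ph$.
\end{lem}
\begin{proof}
  Pulling back along an element, conditions (ii)--(iv) show that covers
  are surjective, that an element of $A\cup B$ lies in $A$ or in $B$, and
  that no element lies in $0$.  The rest of the first two assertions is
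  (i), applied to $A\cap B\mono A$, to an equalizer, to the diagonal of a
  kernel pair, and to an image.  For the last assertion, use induction on
  $\ph$.  Finite limits handle equations, $\top$ and $\wedge$.  By the
  first sentence, $0$, unions and images handle $\bot$, $\vee$ and
  $\exists$.  An element $y$ lies in $\forall_fA$ iff the fiber of $f$
  over $y$ is included in $A$, which can be tested on elements.  This
  handles $\forall$, and also $\imp$, which is a dual image along a
  monic.
\end{proof}

We may therefore argue with elements in the ordinary way, provided that
subsets are defined by \ddo-formulas.  In particular, an entire
single-valued relation is the graph of a function, and an equivalence
relation has a surjective quotient map identifying exactly the related
elements.  In a $\Pi$-pretopos, the functions $X_i\to Y_i$ are the
elements over $i$ of an exponential in $\Set/I$, so quantifiers over them
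count as \ddo.  Given an \nno\ $N$, so do quantifiers over finite
sequences, and induction on $N$ is available for \ddo-formulas.

We consider the following further axioms for \Set.
\begin{blist}
\item \emph{Separation:} \qq{$\{x\in X\mid\ph(x)\}$ exists}, for every
  formula $\ph$.
\item \emph{Fullness:} \qq{there is a family of entire relations from $X$
    to $Y$ such that every entire relation from $X$ to $Y$ includes one
    of them}.
\item \emph{Collection} has two parts.  For sets: \qq{if
    $\forall u\in U\,\exists X\,\ph(u,X)$, then there are a cover
    $p\colon I\epi U$ and $B\in\Set/I$ with $\ph(pi,B_i)$ for all
    $i\in I$}.  For functions, given $A,B\in\Set/U$: \qq{if
    $\forall u\in U\,\exists f\colon A_u\to B_u\ \ph(u,f)$, then there
    are a cover $p\colon I\epi U$ and $g\colon p^*A\to p^*B$ over $I$
    with $\ph(pi,g_i)$ for all $i\in I$}.  (The third part listed
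  in~\cite{shulman10}, for equalities, follows from
  Lemma~\ref{lem:elements}.)
\item \emph{Replacement of contexts:} \qq{if for each $u\in U$ there is a
    diagram $D$ with $\ph(u,D)$, unique up to unique isomorphism, then
    there is a diagram in $\Set/U$ whose fiber over each $u$ satisfies
    $\ph(u,-)$}.  Here the diagrams have a fixed finite shape.
\item \emph{Induction} over $N$, and \emph{well-founded induction} over
  any well-founded extensional relation, each for all formulas.  (The
  restriction to extensional relations, made in~\cite{shulman19}, only
  weakens the axiom of~\cite{shulman10}.)
\item \emph{Choice:} \qq{covers split}.  \emph{Booleanness:} \qq{subsets
    have complements}.  \emph{Full classical logic} is excluded middle
  for all formulas.
\end{blist}

\section{Constructing the material model}
\label{sec:model}

Throughout this section \Set\ is a constructively well-pointed
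$\Pi$-pretopos with an \nno.  We write $f[A]$ for the image of a subset.

\begin{defns}\label{def:graphs}
  A \textbf{graph} is a set $X$ of nodes with a binary relation $\prec$.
  The \textbf{children} of $x$ form the subset $\ch(x)=\{y\mid y\prec x\}$.
  \begin{enumerate}
  \item A subset $S$ is an \textbf{initial segment} if $x\in S$ implies
    $\ch(x)\subseteq S$.  It is \textbf{inductive} if $\ch(x)\subseteq S$
    implies $x\in S$.
  \item $X$ is \textbf{well-founded} if every inductive subset is all of
    $X$, and \textbf{extensional} if $\ch(x)=\ch(y)$ implies $x=y$.  It
    is a \textbf{chart} if it is both.
  \item A function $f$ between graphs is a \textbf{simulation} if
    $f[\ch(x)]=\ch(fx)$ for all $x$.
  \item $\dn x$ is the set of nodes $y$ admitting a path
    $y\prec\dots\prec x$ of positive length, and $X/x=\{x\}\cup\dn x$.
  \end{enumerate}
\end{defns}

The relation $y\in\dn x$ is \ddo.  By induction on lengths of paths,
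$\dn x$ is the least initial segment including $\ch(x)$.  This is all we
will need to know about paths.

A \textbf{\V-set} is a chart $X$ with a root $\star$ such that
$X=X/\star$; these are the well-founded extensional accessible pointed
graphs of~\cite{shulman10}.  We interpret the material language by
letting variables range over \V-sets, reading $=$ as root-preserving
isomorphism $\cong$, and reading $\in$ as the relation
\[ X\iin Y \quad\iff\quad X\cong Y/y\ \text{ for some } y\prec\star_Y. \]
As $\cong$ is a congruence for $\iin$, this translation into the language
of categories respects intuitionistic deduction.  We call the resulting
structure \V.

\begin{thm}\label{thm:model}
  \V\ satisfies extensionality, empty set, pairing, union,
  \ddo-separation, exponentiation, infinity, foundation, transitive
  closures and Mostowski's principle.  Moreover:
  \begin{blist}
  \item each of fullness, separation, collection, induction, choice and
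    full classical logic holds in \V\ if its namesake holds in \Set;
  \item if \Set\ is a topos, then \V\ satisfies power set;
  \item if \Set\ is Boolean, then \V\ satisfies \ddo-classical logic;
  \item if \Set\ satisfies replacement of contexts, then \V\ satisfies
    replacement;
  \item if \Set\ satisfies well-founded induction, then \V\ satisfies
    set-induction.
  \end{blist}
\end{thm}

The proof occupies the rest of the section.  We begin with four standard
facts.

\begin{lem}\label{lem:basic}\
  \begin{enumerate}
  \item An initial segment of a chart is a chart.\label{b:init}
  \item A simulation $f$ satisfies $f[\dn x]=\dn fx$.\label{b:down}
  \item A simulation whose domain is a chart is an isomorphism onto an
    initial segment.\label{b:inj}
  \item Parallel simulations between charts are equal.\label{b:uniq}
  \end{enumerate}
\end{lem}
\begin{proof}
  (\ref{b:init}) Extensionality is clear.  If $S$ is inductive in the
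  initial segment $Z$, then $\{x\mid x\in Z\imp x\in S\}$ is inductive in
  the whole chart.

  (\ref{b:down}) Images and preimages of initial segments under $f$ are
  initial segments.  Apply the minimality of $\dn fx$ and of $\dn x$.

  (\ref{b:inj}) Let $S=\{x\mid\forall y\,(fx=fy\imp x=y)\}$.  If
  $\ch(x)\subseteq S$ and $fx=fy$, then $f[\ch(x)]=f[\ch(y)]$, so
  $\ch(x)=\ch(y)$, so $x=y$.  Thus $S$ is inductive and $f$ is injective.
  An injective simulation reflects $\prec$, and its image is an initial
  segment.

  (\ref{b:uniq}) If $f$ and $g$ agree on $\ch(x)$, then
  $\ch(fx)=\ch(gx)$, so $fx=gx$.  Thus their equalizer is inductive.
\end{proof}

\begin{lem}[Collapse]\label{lem:collapse}
  Let $G$ be a graph in which each $\ch(x)$ is included in some initial
  segment that is a chart.  Then there is a simulation from $G$ to a
  chart.
\end{lem}
\begin{proof}
  Write $x\sim y$ if there is an isomorphism of graphs $\dn x\to\dn y$
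  carrying $\ch(x)$ onto $\ch(y)$.  This is a \ddo\ equivalence relation;
  let $q\colon G\epi Q$ be its quotient.  If $h$ witnesses $x\sim y$ and
  $z\prec x$, then $h$ restricts to a witness of $z\sim hz$, by
  Lemma~\ref{lem:basic}(\ref{b:down}).  Hence $x\sim y$ implies
  $q[\ch(x)]=q[\ch(y)]$.  We can therefore make $Q$ a graph by setting
  $\ch(qx)=q[\ch(x)]$, and then $q$ is a simulation.

  If $S\subseteq Q$ is inductive, so is $q^{-1}S$.  The latter therefore
  includes every initial segment that is a chart, hence every $\ch(x)$,
  and so contains every $x$.  Thus $S=Q$, and $Q$ is well-founded.

  Each $\dn x$ lies in an initial segment that is a chart.  So by
  Lemma~\ref{lem:basic}(\ref{b:down}) and~(\ref{b:inj}), $q$ restricts to
  an isomorphism $\dn x\cong\dn qx$ carrying $\ch(x)$ onto $\ch(qx)$.  If
  $\ch(qx)=\ch(qy)$, then $\dn qx=\dn qy$, and the composite
  \[ \dn x\;\cong\;\dn qx\;=\;\dn qy\;\cong\;\dn y \]
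  witnesses $x\sim y$.  Thus $qx=qy$, and $Q$ is extensional.
\end{proof}

Given a simulation $T\to T'$ of charts, we identify $T$ with an initial
segment of $T'$ and call $T'$ an \textbf{enlargement} of $T$.  A family
of subsets of $T$ indexed by $I$ means a subset of $I\times T$.

\begin{cor}\label{cor:enlarge}\
  \begin{enumerate}
  \item Any two charts have a common enlargement.  So does any family of
    charts $(T_i)_{i\in I}$, the simulations being the restrictions of
    one function on the total set of the family.\label{e:merge}
  \item For any family $(A_i)_{i\in I}$ of subsets of a chart $T$, there
    are an enlargement $T'$ and a function $t\colon I\to T'$ with
    $\ch(t_i)=A_i$ for all $i$.\label{e:adjoin}
  \end{enumerate}
\end{cor}
\begin{proof}
  For~(\ref{e:merge}), collapse the disjoint union.
  For~(\ref{e:adjoin}), collapse $T+I$, where the children of $i$ are the
  elements of $A_i$.
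\end{proof}

A node $t$ of a chart $T$ \textbf{names} the \V-set $\bar t=T/t$, rooted
at $t$.  By Lemma~\ref{lem:basic}(\ref{b:down}) and~(\ref{b:inj}),
enlarging $T$ does not change what $t$ names.  Every \V-set is named by
its own root.  So by Corollary~\ref{cor:enlarge}(\ref{e:merge}), \emph{any
chart can be enlarged to name any finitely many given \V-sets}.  We use
this constantly, keeping the letter $T$ for the enlargement.  The next
lemma says that each chart is a transitive part of \V.

\begin{lem}\label{lem:names}
  Let $s,t$ be nodes of a chart $T$.
  \begin{enumerate}
  \item $\bar s\cong\bar t$ iff $s=t$.  The members of $\bar t$ are the
    \V-sets named by its children, and $\bar s\iin\bar t$ iff
    $s\prec t$.\label{n:atomic}
  \item For any material \ddo-formula $\ph(x)$ with parameters in \V, the
    subset $\{r\in T\mid\ph(\bar r)\}$ exists.\label{n:ddo}
  \end{enumerate}
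\end{lem}
\begin{proof}
  Given $h\colon\bar s\cong\bar t$, the inclusion $T/s\to T$ equals the
  composite of $h$ with $T/t\to T$, by
  Lemma~\ref{lem:basic}(\ref{b:uniq}).  Hence $s=hs=t$.  The rest
  of~(\ref{n:atomic}) follows from the definition of $\iin$.
  For~(\ref{n:ddo}), enlarge $T$ to name the parameters.
  By~(\ref{n:atomic}) and induction on $\ph$, we may then evaluate $\ph$
  in $(T,\prec)$, with bounded quantifiers ranging over children.  This
  is a \ddo-condition in \Set.
\end{proof}

\begin{lem}\label{lem:sets}
  \V\ is extensional.  Moreover, for any chart $T$:
  \begin{enumerate}
  \item Each $A\subseteq T$ determines a \V-set $\ms A$ whose members are
    the $\bar s$ with $s\in A$.  The subsets of $\ms A$ in \V\ are
    exactly the $\ms B$ with $B\subseteq A$.\label{s:one}
  \item For each family $(A_i)_{i\in I}$ of subsets of $T$, there is a
    \V-set whose members are the $\ms{A_i}$.\label{s:family}
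  \end{enumerate}
\end{lem}
\begin{proof}
  If two \V-sets have the same members, then their names in a common
  chart have the same children, and so are equal.
  Corollary~\ref{cor:enlarge}(\ref{e:adjoin}) with $I=1$ gives a name for
  $\ms A$.  If $b\subseteq\ms A$ is named by $t$ in an enlargement, then
  $\ch(t)\subseteq A$ and $b\cong\ms{\ch(t)}$.  For~(\ref{s:family}),
  take $t\colon I\to T'$ from
  Corollary~\ref{cor:enlarge}(\ref{e:adjoin}) and form $\ms{t[I]}$.
\end{proof}

Since $\bar t\cong\ms{\ch(t)}$, any finitely many \V-sets can be written
as $\ms A,\ms B,\dots$ for subsets of one chart $T$.  We now go through
the axioms, with ``under its hypothesis'' referring to
Theorem~\ref{thm:model}.

\begin{lem}
  Empty set, pairing, union and transitive closures hold, and power set
  holds under its hypothesis.
\end{lem}
\begin{proof}
  The first three are given by $\ms\emptyset$, $\ms{\{s,t\}}$ and
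  $\ms{\{r\mid\exists s\,(r\prec s\prec t)\}}$.  A \V-set $\ms Z$ is
  transitive iff $Z$ is an initial segment, so $\ms{\dn t}$ is the
  transitive closure of $\bar t$.  For the power set of $\ms A$, apply
  Lemma~\ref{lem:sets}(\ref{s:family}) to the family of all subsets of
  $A$, indexed by $PA$.
\end{proof}

\begin{lem}
  \ddo-separation and foundation hold.  Separation, set-induction and
  both forms of classical logic hold under their hypotheses.
\end{lem}
\begin{proof}
  The subset $S=\{t\in T\mid\ph(\bar t)\}$ exists if $\ph$ is \ddo, or if
  \Set\ satisfies separation.  Then $\ms{A\cap S}$ is
  $\{x\in\ms A\mid\ph(x)\}$.  If $\ph$ satisfies the premise of
  $\in$-induction, then $\ph(\bar t)$ holds whenever $\ph(\bar s)$ holds
  for all $s\prec t$.  Hence it holds for all $t$ in every chart: by
  well-foundedness applied to $S$ if $\ph$ is \ddo, and by well-founded
  induction in general.  If $\ph$ is \ddo\ and $S$ has a complement, then
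  $\ph(\bar t)\vee\neg\ph(\bar t)$ for each $t$.  Finally, every instance
  of excluded middle translates to an instance of excluded middle.
\end{proof}

\begin{lem}
  Infinity holds, and induction holds under its hypothesis.
\end{lem}
\begin{proof}
  The graph $(N,<)$ is well-founded by induction and extensional by
  trichotomy, so it is a chart.  In it $0$ names $\emptyset$ and $n+1$
  names $\bar n\cup\{\bar n\}$.  Thus $\omega=\ms N$ contains $\emptyset$
  and is closed under successor.  If $z$ is another such \V-set, then the
  subset $\{n\mid\bar n\iin z\}$ of Lemma~\ref{lem:names}(\ref{n:ddo}) is
  all of $N$, so $\omega\subseteq z$.  Material induction for $\ph$ is
  structural induction for $\ph(\bar n)$.
\end{proof}

\begin{lem}
  Exponentiation and Mostowski's principle hold.  Fullness and choice
  hold under their hypotheses.
\end{lem}
\begin{proof}
  Apply Corollary~\ref{cor:enlarge}(\ref{e:adjoin}) to the family of
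  subsets $\{s,t\}$ indexed by $T\times T$, obtaining nodes $u(s,t)$.
  Apply it again to the family $\{u(s,s),u(s,t)\}$, obtaining nodes
  $\pi(s,t)$.  Then $\pi(s,t)$ names the ordered pair $(\bar s,\bar t)$,
  and $\pi$ is injective since an ordered pair determines its components.
  For $R\subseteq T\times T$ put $R^\sharp=\ms{\pi[R]}$, so that
  $(\bar s,\bar t)\iin R^\sharp$ iff $(s,t)\in R$.  By
  Lemma~\ref{lem:sets}(\ref{s:one}), the relations from $\ms A$ to
  $\ms B$ in \V\ are exactly the $R^\sharp$ with $R\subseteq A\times B$.
  This correspondence preserves and reflects inclusion, entireness and
  single-valuedness.  By Lemma~\ref{lem:sets}(\ref{s:family}), for any
  family $(R_i)$ of relations, the $R_i^\sharp$ form a \V-set.

  For exponentiation, take the family of graphs of functions, indexed by
  $B^A$.  For fullness, take the family given by structural fullness.

  If all members of $\ms A$ are inhabited, then the first projection
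  $\{(s,r)\mid r\prec s\in A\}\to A$ is a cover.  A section of it gives
  $g\colon A\to T$ with $gs\prec s$, and the graph of $g$ corresponds to
  a choice function.

  Finally, let $R^\sharp$ be well-founded and extensional on $\ms A$.
  Then $(A,R)$ is extensional.  It is also well-founded, since if
  $S\subseteq A$ is inductive for $R$, then $\ms S$ is inductive for
  $R^\sharp$.  So $(A,R)$ is a chart, and after enlarging $T$ there is a
  simulation $f\colon(A,R)\to(T,\prec)$.  By
  Lemma~\ref{lem:basic}(\ref{b:inj}), $\ms{f[A]}$ is transitive, and the
  graph of $f$ corresponds to an isomorphism from $(\ms A,R^\sharp)$ to
  $(\ms{f[A]},\iin)$.
\end{proof}

\begin{lem}
  Collection and replacement hold under their hypotheses.
\end{lem}
\begin{proof}
  Suppose that for each $u\in A$ there is a \V-set $b$ with
  $\ph(\bar u,b)$.  A \V-set is given by a diagram
  $E\rightrightarrows X\leftarrow1$.  Apply collection of sets twice and
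  collection of functions three times, and compose the covers.  We obtain
  a cover $p\colon I\epi A$ and such a diagram over $I$, whose fibers
  $b_i$ are \V-sets with $\ph(\overline{pi},b_i)$.  If instead $b$ is
  unique up to isomorphism, then the isomorphism is unique by
  Lemma~\ref{lem:basic}(\ref{b:uniq}), and replacement of contexts gives
  the same conclusion with $p=1_A$.

  In either case, let $T'$ be a common enlargement of the $b_i$, and let
  $r\colon I\to T'$ send $i$ to the root of $b_i$.  The members of
  $\ms{r[I]}$ are exactly the $b_i$, so it is the required \V-set.
\end{proof}

Theorem~\ref{thm:model} is now proved.  Note that the proof derives the
translation of each material axiom, in intuitionistic first-order logic,
from the structural axioms named in its hypothesis.

\begin{rmk}
  In a topos we can define $\dn x$ as the intersection of the initial
  segments including $\ch(x)$.  The \nno\ is then needed only for
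  infinity and induction.
\end{rmk}

\section{Forcing in the stack semantics}
\label{sec:stack}

Now let \bS\ be any Heyting pretopos.  A \textbf{sentence over $U$} is a
sentence of the language of categories with parameters in $\bS/U$.  Given
$V\to U$, we regard it as a sentence over $V$ by pulling back its
parameters.

\begin{defn}[Shulman]
  For $\ph$ a sentence over $U$, the relation $U\ff\ph$ is given by the
  following clauses.
  \begin{blist}
  \item $U\ff f=g$ iff $f=g$.  Always $U\ff\top$, and $U\ff\bot$ iff $U$
    is initial.
  \item $U\ff\ph\wedge\psi$ iff $U\ff\ph$ and $U\ff\psi$.
  \item $U\ff\ph\vee\psi$ iff $U$ is a union of subobjects $V$ and $W$
    with $V\ff\ph$ and $W\ff\psi$.
  \item $U\ff\ph\imp\psi$ iff $V\ff\ph$ implies $V\ff\psi$ for each
    $V\to U$.  Negation is $\ph\imp\bot$.
  \item $U\ff\exists\xi\,\ph(\xi)$ iff $V\ff\ph(a)$ for some cover
    $V\epi U$ and some $a$ in $\bS/V$.
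  \item $U\ff\forall\xi\,\ph(\xi)$ iff $V\ff\ph(a)$ for each $V\to U$ and
    each $a$ in $\bS/V$.
  \end{blist}
  Here $a$ is an object or an arrow, according to the type of $\xi$.  A
  sentence is \textbf{valid} if $1$ forces it.  A subobject $A\mono U$
  \textbf{classifies} $\ph$ if the arrows $V\to U$ with $V\ff\ph$ are
  exactly those factoring through $A$.  We call \bS\ \textbf{autological}
  if every sentence over every object is classified.
\end{defn}

\begin{thm}\label{thm:stack}
  Let \bS\ be a Heyting pretopos.
  \begin{enumerate}
  \item Intuitionistic consequences of valid sentences are
    valid.\label{t:sound}
  \item The axioms of a Heyting pretopos are valid.  So are those of a
    $\Pi$-pretopos, a $\Pi$-pretopos with an \nno, a topos, or a Boolean
    category, whenever \bS\ is one.\label{t:axioms}
  \item Constructive well-pointedness and collection are
    valid.\label{t:coll}
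  \item Separation is valid if and only if \bS\ is
    autological.\label{t:sep}
  \end{enumerate}
\end{thm}

A finite, possibly empty, family of arrows into $U$ is \textbf{covering}
if the union of its images is $U$.  Such families are jointly epic and
stable under pullback.

\begin{lem}\label{lem:local}
  Forcing is invariant under isomorphism of parameters.  It is
  \emph{monotone}: if $U\ff\ph$, then $V\ff\ph$ for all $V\to U$.  It is
  \emph{local}: if $(U_k\to U)$ is covering and each $U_k\ff\ph$, then
  $U\ff\ph$.
\end{lem}
\begin{proof}
  Each claim is proved by induction on $\ph$.  The first is immediate,
  and the second holds because covers, unions and initial objects are
  stable under pullback.  Locality is clear for equations, $\top$, $\bot$
  and $\wedge$.  For $\imp$ and $\forall$, pull the covering family back
  along the given $V\to U$.  For $\vee$, given decompositions
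  $U_k=V_k\cup W_k$, take the union of the images of the $V_k$ and that
  of the $W_k$.  For $\exists$, given witnesses over covers
  $V_k\epi U_k$, take their coproduct.  It lies over the cover
  $\coprod V_k\epi U$ and restricts to the given witness over each $V_k$,
  so the inductive hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stack}(\ref{t:sound})]
  We show by induction on derivations that if $\ph\vdash\psi$, then
  $U\ff\ph$ implies $U\ff\psi$, for every $U$ and all values of the free
  variables in $\bS/U$.  The rules for equality, $\top$, $\wedge$, $\imp$
  and $\forall$, and the introduction rules for $\vee$ and $\exists$,
  follow from the clauses and monotonicity.  In the elimination rules for
  $\bot$, $\vee$ and $\exists$, the conclusion is forced on a covering
  family of zero, two or one arrows respectively, and locality applies.
\end{proof}

Call a formula \textbf{absolute} if, for all $U$ and all parameters in
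$\bS/U$, it is forced by $U$ exactly when it is true in $\bS/U$.
Equations are absolute, as are conjunctions of absolute formulas.

\begin{lem}\label{lem:absolute}
  Let $\alpha,\beta,\gamma$ be absolute, and let $\Gamma,\Theta$ be
  possibly empty lists of variables.
  \begin{enumerate}
  \item If the sentence $\forall\Gamma\,(\alpha\imp\exists\Theta\,\beta)$
    is true in every slice of \bS, it is valid.\label{a:exist}
  \item If $\Theta$ consists of arrow variables, then
    $\gamma\wedge\forall\Gamma\,(\alpha\imp\exists!\Theta\,\beta)$ is
    forced by $U$ iff it is true in $\bS/V$ for all $V\to U$.  Hence it
    is absolute if pullback functors preserve its truth.\label{a:univ}
  \end{enumerate}
\end{lem}
\begin{proof}
  Part~(\ref{a:exist}) and the ``if'' direction of~(\ref{a:univ}) follow
  from the clauses, using identity covers.  Conversely, suppose the
  formula in~(\ref{a:univ}) is forced by $U$.  Then $\gamma$ is true in
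  $\bS/V$ by monotonicity.  Given values of $\Gamma$ satisfying $\alpha$
  in $\bS/V$, there are arrows satisfying $\beta$ over some cover
  $W\epi V$.  By forced uniqueness, their two pullbacks to $W\times_VW$
  agree.  Since each pullback of $W\epi V$ is the coequalizer of its
  kernel pair, the arrows descend to $\bS/V$.  There they satisfy $\beta$
  by locality, and they are unique by forced uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stack}(\ref{t:axioms})]
  Consider the following notions in order: terminal and initial object,
  product, pullback, coproduct, monic, isomorphism, inclusion of
  subobjects, cover (coequalizer of its kernel pair), equivalence
  relation, union, dual image, dependent product, \nno, power object.
  Each is defined from equations and earlier notions by finitely many
  conditions of the form in Lemma~\ref{lem:absolute}(\ref{a:univ}).  Each
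  is preserved by pullback functors when \bS\ has the structure in
  question.  So each is then absolute.  Written in terms of these
  notions, every axiom at issue has the form in
  Lemma~\ref{lem:absolute}(\ref{a:exist}), and it holds in every slice.
\end{proof}

For the remaining parts, let $X$ be an object of $\bS/U$.  An element of
$X$ over $V\to U$ is the same as an arrow $x\colon V\to X$ over $U$.  It
is the pullback along $x$ of the \textbf{generic element} $\delta$, which
is the element over $X$ given by $1_X$.  So by monotonicity,
\begin{equation}\label{eq:generic}
  U\ff\forall x\in X\,\ph(x)\quad\iff\quad X\ff\ph(\delta).\tag{$*$}
\end{equation}
Also, for a subobject $A\mono X$, we have $V\ff x\in A$ iff $x$ factors
through $A$ after passing to a cover of $V$, that is, iff $x$ factors
through $A$.

\begin{proof}[Proof of Theorem~\ref{thm:stack}(\ref{t:coll})]
  We use the absoluteness just established.  If $U$ forces \qq{every
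    element of $X$ lies in $A$}, then $1_X$ factors through $A$
  by~\eqref{eq:generic}, so $A=X$.  If $U$ forces \qq{$X\to1$ is a
    cover}, then $X\to U$ is a cover, over which $X$ has the element
  $\delta$.  If $U\ff1=A\cup B$, then $U=A\cup B$, and this decomposition
  shows that $U\ff A=1\vee B=1$.  If $U$ forces \qq{$0$ has an element},
  then a cover of $U$ maps to $0$, so $U$ is initial.

  Now suppose $U\ff\forall x\in X\,\exists Y\,\ph(x,Y)$.
  By~\eqref{eq:generic}, there are a cover $p\colon I\epi X$ and
  $B\in\bS/I$ with $I\ff\ph(p,B)$.  Regard $p$ and $B\to I$ as arrows of
  $\bS/U$.  At the generic element of $I$, the fiber of $B$ is $B$
  itself.  So by~\eqref{eq:generic} again,
  $U\ff\forall i\in I\,\ph(pi,B_i)$.  This is collection of sets.  The
  same argument with an arrow in place of $B$ gives collection of
  functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stack}(\ref{t:sep})]
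  Suppose \bS\ is autological, and let $X$ and $\ph(x)$ be given over
  $U$.  Let $A\mono X$ classify $\ph(\delta)$.  For any $x\colon V\to X$,
  both $V\ff x\in A$ and $V\ff\ph(x)$ say that $x$ factors through $A$.
  Hence $U\ff\forall x\in X\,(x\in A\Leftrightarrow\ph(x))$.

  Conversely, let $\ph$ be a sentence over $U$.  Separation for
  $\{x\in1\mid\ph\}$ gives a cover $V\epi U$ and a subobject $A\mono V$
  classifying $\ph$ over $V$.  The image $A'$ of $A$ in $U$ forces $\ph$
  by locality.  If $W\to U$ forces $\ph$, then $W\times_UV\to V$ factors
  through $A$, and so $W\to U$ factors through $A'$.  Thus $A'$
  classifies $\ph$.
\end{proof}

\section{Material set theory over a pretopos}
\label{sec:main}

Say that \bS\ \textbf{validates} a sentence of material set theory if its
translation from \S\ref{sec:model} is valid in the stack semantics of
\bS.

\begin{thm}\label{thm:main}
  Let \bS\ be a $\Pi$-pretopos with an \nno.  The material sentences it
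  validates are closed under intuitionistic deduction.  They include
  extensionality, empty set, pairing, union, \ddo-separation,
  exponentiation, infinity, foundation, transitive closures, Mostowski's
  principle, collection and replacement.  They also include:
  \begin{blist}
  \item power set, if \bS\ is a topos;
  \item \ddo-classical logic, if \bS\ is Boolean;
  \item separation, induction and set-induction, if \bS\ is autological;
  \item any other conclusion of Theorem~\ref{thm:model} whose hypothesis
    is valid in the stack semantics of \bS.
  \end{blist}
  In particular, an autological topos with an \nno\ validates IZF.
\end{thm}
\begin{proof}
  By Theorem~\ref{thm:stack}, the relevant hypotheses of
  Theorem~\ref{thm:model} are valid, and hence so is everything derived
  from them.  It remains to note that material collection implies
  replacement, and that structural separation implies induction and
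  well-founded induction.
\end{proof}

This finishes the proof of the main theorem.  To see that autology is no
stronger than ZF, one also needs Shulman's comparison of forcing with
truth.  We include the argument for completeness.

\begin{prop}\label{prop:truth}
  A constructively well-pointed Heyting pretopos is autological if and
  only if it satisfies separation and collection.
\end{prop}
\begin{proof}
  Assume either autology or collection.  We show by induction on $\ph$
  that $U\ff\ph$ iff $u^*\ph$ is true for all $u\in U$.  Then validity
  coincides with truth, and both directions follow from
  Theorem~\ref{thm:stack}(\ref{t:coll}) and~(\ref{t:sep}).

  Equations and $\bot$ are handled by Lemma~\ref{lem:elements}, and
  $\top$ and $\wedge$ are trivial.  For $\imp$ and $\forall$, take $V=1$
  in the forcing clause for one direction.  For the other, apply the
  inductive hypothesis over $V$, whose elements map to elements of $U$.
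  For $\vee$ and $\exists$, the direction ``only if'' holds because each
  element of a union lies in one of its parts, and each element lifts
  along a cover.

  Suppose finally that $\ph$ is a disjunction or is existential, and that
  every $u^*\ph$ is true.  By the inductive hypothesis over $1$, each $u$
  forces $\ph$.  If $\ph$ has a classifier, this therefore contains every
  element of $U$, and so $U\ff\ph$.  If instead collection holds, use it
  to collect witnesses over a cover of $U$; for a disjunction, the
  witness is an element of $1+1$ indicating a true disjunct.  The
  inductive hypothesis and locality then give $U\ff\ph$.
\end{proof}

\begin{cor}
  The theory of a nondegenerate autological topos with an \nno\ is
  equiconsistent with ZF.
\end{cor}
\begin{proof}
  By Theorem~\ref{thm:main} the former interprets IZF, and Friedman
  \cite{friedman} proved that ZF is consistent if IZF is.  Conversely,
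  the sets and functions of ZF form a constructively well-pointed topos
  with an \nno.  It satisfies separation by material separation.  It
  satisfies collection too: by material collection there is a set $I$ of
  pairs $(u,\text{witness for }u)$ mapping onto $U$, and we take the
  disjoint union of the witnesses over $I$.  So it is autological by
  Proposition~\ref{prop:truth}.
\end{proof}

\end{document}
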